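\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}

\title[Optimal and extremal entanglement witnesses]
{Optimality and extremality of two classes of entanglement witnesses
for $n\otimes n$ systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq3$ and let $\Phi_{a,b,\pi}:M_n({\mathbb C})\rightarrow
M_n({\mathbb C})$ be given by
$\Phi_{a,b,\pi}(X)=\sum_i(a_ix_{ii}+b_ix_{\pi(i),\pi(i)})E_{ii}-X$,
with arbitrary weights $a_i,b_i\geq0$ and an arbitrary permutation
$\pi$. We find all optimal entanglement witnesses induced by these
maps. They are extremal and, up to local equivalence, form an
explicit curve that starts at the generalized Choi map. For the maps
$\tau_{n,k}$, we show that the induced witness is optimal if and only
if $\gcd(n,k)=1$, that it is an optimal PPTES witness if and only if
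in addition $2k<n$, and that $\tau_{n,k}$ is extremal if and only if
$k=1$. The last result disproves a conjecture of Bera, Sarbicki and
Chru\'sci\'nski.
\end{abstract}
\maketitle

\section{Introduction}

Let $H={\mathbb C}^n$, with orthonormal basis $\{|i\rangle\}_{i=1}^n$
and matrix units $E_{ij}=|i\rangle\langle j|$. A state on $H\otimes H$
is separable when it is a convex combination of product states, and
entangled when it is not. An entanglement witness (EW) is a
non-positive Hermitian matrix $W$ whose expectation in every separable
state is nonnegative. Each entangled state $\rho$ is detected by some
witness, in the sense that ${\rm Tr}(W\rho)<0$ \cite{Hor}. Under the
Choi-Jamio{\l}kowski isomorphism, the witnesses are the matrices
$W_\Phi=(\Phi(E_{ij}))_{n\times n}$ induced by positive maps $\Phi$
that are not completely positive (NCP).

A witness is optimal when no witness detects a strictly larger set of
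states \cite{LK}. We use the following form of the optimality
criterion.

{\bf Theorem 1.1.} (\cite{LK}, \cite[Theorem 2.2]{QH}) {\it For a
nonzero positive map $\Phi$ on $M_n({\mathbb C})$, the matrix $W_\Phi$
is an optimal EW exactly when there is no $C\neq0$ such that
$X\mapsto\Phi(X)-CXC^\dag$ is positive.}

Two stronger properties will be considered. An optimal $W_\Phi$ is an
{\it optimal PPTES witness} if no nonzero map $X\mapsto RX^TR^\dag$
can be subtracted from $\Phi$ either; such a witness detects a maximal
set of PPT entangled states \cite{HK,LK}. The map $\Phi$ is {\it
extremal} if it generates an extreme ray of the cone of all positive
maps. Extremal NCP maps induce optimal witnesses.

For a matrix $D=(d_{ij})$ with nonnegative entries, the associated
$D$-type map is
$$\Phi_D(X)=\sum_{i,j=1}^nd_{ij}x_{jj}E_{ii}-X,\qquad X=(x_{ij}).$$
Let $P_\pi=\sum_iE_{i,\pi(i)}$ for a permutation $\pi$, and let
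$\Phi_{t,\pi}$ be the map with $D=(n-t)I+tP_\pi$. Qi and Hou
\cite{QH3} proved for $n=3$ that $W_{\Phi_{t,\pi}}$ is optimal
precisely when $t=1$ and $\pi$ is cyclic (that is, an $n$-cycle).
They later treated witnesses built from permutations for every $n$
\cite{QHn}. We study two larger classes, each containing all
$\Phi_{t,\pi}$.

The first class has $2n$ independent weights $a_i,b_i\geq0$:
$$\Phi_{a,b,\pi}(X)=\sum_{i=1}^n
(a_ix_{ii}+b_ix_{\pi(i),\pi(i)})E_{ii}-X.\eqno(1.1)$$
For cyclic $\pi$ and equal $a_i$, positivity was characterized by Kye
\cite{K} ($n=3$) and Ha \cite{Ha03}, and extremal examples with $n=3$
go back to Choi and Lam \cite{CL} and Osaka \cite{O}. Unequal $a_i$
appear, for $n=3$, in a class studied by Chru\'sci\'nski, Marciniak
and Rutkowski \cite{CMR}, who left the positivity criterion open. The
optimality results of \cite{SBSC} concern $n=3$ and matrices $D$ with
equal row and column sums, which for cyclic $\pi$ forces the $a_i$ to
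be equal.

The second class is
$$\Phi^{(k)}_{t,\pi}=\Phi_D,\qquad
D=(n-kt)I+t(P_\pi+P_\pi^2+\cdots+P_\pi^k),\eqno(1.2)$$
where $1\leq k\leq n-1$ and $0\leq t\leq\frac nk$. For $t=1$ and
$\pi(i)=i+1$ (indices are always read modulo $n$), this is the map
$\tau_{n,k}$, whose positivity is Yamagami's cyclic inequality
\cite{Y}. Bera, Sarbicki and Chru\'sci\'nski \cite{BSC1} proved that
$\tau_{n,k}$ is optimal if $\gcd(n,k)=1$. The converse for general
$n,k$ is part of the concluding conjecture of \cite{BSC2}. They also
conjectured in \cite{BSC1} that $\tau_{n,k}$ is extremal if and only
if $\gcd(n,k)=1$. The reduction map $\tau_{n,n-1}$ is a known
exception, so the question concerns $k\leq n-2$. The Choi map
$\tau_{3,1}$ is extremal \cite{CL,Ha13}. Ha and Yu \cite{HY} treated
$\tau_{4,1}$ through its real biquadratic form and asked for a method
that works for all $\tau_{n,1}$.

We decide optimality and extremality in both classes for every
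$n\geq3$ (Theorems 2.1 and 2.2). The main tool is Lemma 2.4, which
describes by linear equations the diagonally covariant perturbations
that keep such a map positive.

\section{Main results and proofs}

Throughout, $n\geq3$. Put $\theta_*=\frac12(n-\sqrt{n^2-4})$, the
smaller root of $1-n\theta+\theta^2$. For
$\frac1n\leq\theta<\theta_*$, let
$$s=n-1+\frac{(n-2)\theta(n\theta-1)}{1-n\theta+\theta^2},\qquad
\kappa=\frac{s^n\theta^{n-2}}{(1-\theta)^n}
\left(\frac{1-n\theta+\theta^2}{1-(n-1)\theta}\right)^2.\eqno(2.1)$$
The function $\theta\mapsto s$ is an increasing bijection of
$[\frac1n,\theta_*)$ onto $[n-1,\infty)$.

{\bf Theorem 2.1.} {\it For the map $\Phi_{a,b,\pi}$ of Eq.(1.1), the
following are equivalent.}

(1) {\it $W_{\Phi_{a,b,\pi}}$ is an optimal entanglement witness.}

(2) {\it $\Phi_{a,b,\pi}$ is an extremal NCP positive map.}

(3) {\it $\pi$ is cyclic and, for some $\theta\in[\frac1n,\theta_*)$,
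the weights satisfy $b_1b_2\cdots b_n=\kappa$ and, up to order,
$(a_1,\ldots,a_n)=(s,\ldots,s,\frac{s}{s-n+2})$.}

The endpoint $\theta=\frac1n$ gives $a_i=n-1$ and $\kappa=1$, which
covers the optimal maps of \cite{QH3}. Different values of $\theta$
give inequivalent maps (Remark 2.8). For example, $n=3$ and
$\theta=\frac38$ give $s=5$, $\kappa=\frac34$ and the extremal map
$$X\mapsto\left(\begin{array}{ccc}
4x_{11}+x_{22}&-x_{12}&-x_{13}\\
-x_{21}&4x_{22}+x_{33}&-x_{23}\\
-x_{31}&-x_{32}&\frac14x_{33}+\frac34x_{11}\end{array}\right).$$

{\bf Theorem 2.2.} {\it Let $\Phi=\Phi^{(k)}_{t,\pi}$ be the map of
Eq.(1.2).}

(1) {\it $W_\Phi$ is an optimal entanglement witness if and only if
$t=1$, $\pi$ is cyclic and $\gcd(n,k)=1$.}

(2) {\it $W_\Phi$ is an optimal PPTES witness if and only if $t=1$,
$\pi$ is cyclic, $\gcd(n,k)=1$ and $2k<n$.}

(3) {\it $\Phi$ is an extremal NCP positive map if and only if $t=1$,
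$\pi$ is cyclic and $k=1$.}

(4) {\it The map $X\mapsto\tau_{n,k}(X)-\varepsilon CXC^\dag$ is
positive for some $\varepsilon>0$ if and only if
$C={\rm diag}(c_1,\ldots,c_n)$ with $c_{i+k}=c_i$ for all $i$ and
$\sum_ic_i=0$.}

The ``if'' part of (1) and the ``only if'' part of (4) are due to
\cite{BSC1}. The proofs of the theorems require some notions and five
lemmas.

The {\it form} of a Hermiticity-preserving map $\Theta$ is the
function $(u,v)\mapsto\langle v|\Theta(|u\rangle\langle
u|)|v\rangle$. It determines $\Theta$, and it is nonnegative exactly
when $\Theta$ is positive. The {\it graph} of $D$ has an edge $i\to j$
when $i\neq j$ and $d_{ij}>0$. Put
$$z_i=\bar u_iv_i,\qquad e_{ij}=|v_i|^2|u_j|^2\quad(i\to j).$$
Then the form of $\Phi_D$ is
$$f=\sum_{i\to j}d_{ij}e_{ij}+\sum_id_{ii}|z_i|^2
-\Big|\sum_iz_i\Big|^2.\eqno(2.2)$$
In particular, $d_{ii}\geq1$ if $\Phi_D$ is positive. For a real
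matrix $\Gamma=(\gamma_{ij})$ with zero diagonal and a Hermitian
matrix $Q$, let
$$\Theta_{\Gamma,Q}(X)=\sum_{i\neq j}\gamma_{ij}x_{jj}E_{ii}+Q\circ X,$$
where $\circ$ is the Schur product. The form of this map is
$g=\sum\gamma_{ij}|v_i|^2|u_j|^2+\langle z|Q|z\rangle$. Both $f$ and
$g$ are invariant under $(u,v)\mapsto(Uu,Uv)$ for diagonal unitary
$U$.

Let ${\mathcal K}$ be the {\it closure} of the set of all pairs
$(z,e)$ that arise from vectors $u,v$. It is invariant under the
scalings $(z,e)\mapsto(\lambda z,|\lambda|^2e)$, and Eq.(2.2) defines
$f$ on ${\mathcal K}$. The closure matters because $f$ may have zeros
there that come from no product vector. By continuity, for each
directed cycle ${\mathcal C}$ of the graph,
$$\prod_{(i\to j)\in{\mathcal C}}e_{ij}
=\prod_{i\in{\mathcal C}}|z_i|^2\quad\mbox{on }{\mathcal K}.\eqno(2.3)$$
Suppose that $(z,e)\in{\mathcal K}$ and the support $S$ of $z$ induces
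a strongly connected subgraph. Every edge inside $S$ then lies on a
cycle inside $S$, so $e_{ij}>0$ on these edges. Along an approximating
sequence, all ratios $|u_j|^2/|u_i|^2$ with $i,j\in S$ therefore have
finite positive limits. Hence there are numbers $x_i>0$, unique up to
a common factor, with
$$e_{ij}=|z_i|^2x_j/x_i\qquad(i,j\in S,\ i\to j).\eqno(2.4)$$
Thus, if the whole graph is strongly connected,
$${\mathcal M}=\Big\{(z,e)\in{\mathcal K}:\ z_i\neq0\mbox{ for all }i,\
\sum_iz_i=1\Big\}$$
is a smooth manifold with coordinates $z$ and $x$ (modulo a common
factor). Its points arise from $u_i=\sqrt{x_i}$, $v_i=z_i/\sqrt{x_i}$.

We call a positive map $\Phi_D$ {\it regular} if its graph is strongly
connected and the following two conditions hold.

(R1) $f$ has exactly one zero $(p,e^*)$ in ${\mathcal M}$, all $p_i$
are positive, and the Hessian of $f|_{\mathcal M}$ at this zero is
positive definite.

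(R2) Up to scaling, the remaining zeros of $f$ in
${\mathcal K}\setminus\{0\}$ are the points $(p^A,0)$, where
$p^A=\sum_{i\in A}d_{ii}^{-1}|i\rangle$ and $A$ runs over a possibly
empty family ${\mathcal A}$ of index sets. Each $A\in{\mathcal A}$
contains no directed cycle and satisfies $\sum_{i\in A}d_{ii}^{-1}=1$,
and each $j\notin A$ lies on a directed cycle of length at least $3$
inside $A\cup\{j\}$.

We denote by $u^*,v^*$ vectors with positive entries that give
$(p,e^*)$.

{\bf Lemma 2.3.} {\it If $W_{\Phi_D}$ is an optimal EW, then the graph
of $D$ is strongly connected.}

{\bf Proof.} Otherwise the indices split into nonempty sets $I_1,I_2$
with no edge from $I_2$ to $I_1$. Put
$$N_r=\sum_{i,j\in I_r}d_{ij}|v_i|^2|u_j|^2,\qquad
Z_r=\sum_{i\in I_r}z_i\qquad(r=1,2).$$
Replace $(u_i,v_i)$ by $(\varepsilon u_i,v_i/\varepsilon)$ on $I_2$
and let $\varepsilon\to0$. Positivity gives
$N_1+N_2\geq|Z_1+Z_2|^2$. Let $\mu_r=\sup|Z_r|^2/N_r\in(0,1]$. If
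$\mu_r'>0$ is a value of this ratio, we can rescale $v$ on $I_r$ so
that $Z_r=N_r=\mu_r'$. It follows that $\mu_1'+\mu_2'\leq1$, and so
$\mu_2\leq1-\mu_1$. Therefore
$$f\geq\frac{|Z_1|^2}{\mu_1}+\frac{|Z_2|^2}{1-\mu_1}-|Z_1+Z_2|^2
=\frac{|(1-\mu_1)Z_1-\mu_1Z_2|^2}{\mu_1(1-\mu_1)}.$$
The right side is the form of $X\mapsto CXC^\dag$ for a nonzero
diagonal $C$, contrary to Theorem 1.1. \hfill$\Box$

{\bf Lemma 2.4.} {\it Let $\Phi_D$ be regular.}

(a) {\it Both maps $\Phi_D\pm\varepsilon\Theta_{\Gamma,Q}$ are
positive for some $\varepsilon>0$ if and only if}

\quad(i) {\it $\gamma_{ij}=0$ unless $i\to j$;}

\quad(ii) {\it
$\sum_j\gamma_{ij}e^*_{ij}=\sum_j\gamma_{ji}e^*_{ji}=-p_i(Qp)_i$ for
all $i$;}

\quad(iii) {\it $(Qp^A)_i=0$ whenever $i\in A\in{\mathcal A}$.}

(b) {\it The map $X\mapsto\Phi_D(X)-\varepsilon CXC^\dag$ is positive
for some $\varepsilon>0$ if and only if
$C={\rm diag}(c_1,\ldots,c_n)$ with $\sum_ic_ip_i=0$ and
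$\sum_ic_ip^A_i=0$ for all $A\in{\mathcal A}$. Hence $W_{\Phi_D}$ is
an optimal EW if and only if $p$ and the vectors $p^A$ span
${\mathbb C}^n$.}

{\bf Proof.} (a) Assume that $\varepsilon|g|\leq f$. Taking
$u=|j\rangle$ and $v=|i\rangle$ gives (i). Since $f$ has a minimum of
value zero at $(u^*,v^*)$, all first derivatives of $g$ vanish there.
As $g$ is real and
$$\bar v_i\frac{\partial g}{\partial\bar v_i}
=\sum_j\gamma_{ij}e_{ij}+\bar z_i(Qz)_i,\qquad
u_i\frac{\partial g}{\partial u_i}
=\sum_j\gamma_{ji}e_{ji}+\bar z_i(Qz)_i,$$
their vanishing is equivalent to (ii).

For (iii) we use geometric test vectors, as in \cite{BSC1}. Give the
elements $i$ of $A$ distinct ranks $\ell(i)$ that increase along every
edge inside $A$. For $z$ supported in $A$, take $u_i=\xi^{\ell(i)}$
and $v_i=z_i/u_i$ on $A$, and $u_i=v_i=0$ elsewhere. Letting
$\xi\to0^+$ shows that $(z,0)\in{\mathcal K}$. So the two Hermitian
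forms $f(z,0)\pm\varepsilon\langle z|Q|z\rangle$ on ${\mathbb C}^A$
are positive semidefinite and vanish at $p^A$. Thus $p^A$ lies in both
kernels, which gives (iii).

Conversely, assume (i)--(iii). By (i), $g$ is a continuous function on
${\mathcal K}$. By homogeneity and compactness, it suffices to show
that $|g|=O(f)$ near each zero of $f$ in ${\mathcal K}\setminus\{0\}$.

Near $(p,e^*)$ we may rescale so as to work in ${\mathcal M}$. By (ii)
and Euler's identity, $g$ and its first derivatives vanish at
$(p,e^*)$. Hence $|g|=O(f)$ by (R1).

Near $(p^A,0)$ we rescale so that $\sum_{i\in A}z_i=1$. Write
$z=p^A+w+z'$, where $w$ is supported in $A$, $\sum_iw_i=0$, and $z'$
is supported outside $A$. For $j\notin A$, apply Eq.(2.3) to the cycle
provided by (R2). Since the $z_i$ with $i\in A$ stay away from zero,
we get $\|z'\|=O(\|e\|^{3/2})$. As $d_{ii}p_i^A=1$ on $A$,
$$f=\sum_{i\to j}d_{ij}e_{ij}+\sum_{i\in A}d_{ii}|w_i|^2+O(\|z'\|)
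\geq c(\|e\|+\|w\|^2)$$
for some $c>0$ in a small neighborhood. On the other hand, (iii) gives
$\langle p^A+w|Q|p^A+w\rangle=\langle w|Q|w\rangle$, so
$g=O(\|e\|+\|w\|^2)$. This proves (a).

(b) If $\varepsilon|\langle v|C|u\rangle|^2\leq f$, then
$\langle Uv^*|C|Uu^*\rangle=0$ for every diagonal unitary $U$, so $C$
is diagonal. The form of $X\mapsto CXC^\dag$ is then
$|\sum_ic_i\bar z_i|^2$, and it must vanish at $p$ and at each $p^A$.
For the converse, apply (a) with $\Gamma=0$ and
$Q=|c\rangle\langle c|$. The last assertion follows from Theorem 1.1.
\hfill$\Box$

The next lemma includes the positivity criterion for unequal $a_i$.

{\bf Lemma 2.5.} {\it Let $\pi(i)=i+1$ and $a_i,b_i>0$. Put
$\delta=\sum_ia_i^{-1}-1$.}

(a) {\it $\Phi_{a,b,\pi}$ is positive if $\delta\leq0$, and is not
positive if $\delta>\min_ia_i^{-1}$.}

(b) {\it Let $0<\delta\leq\min_ia_i^{-1}$. The set
$\Delta=\{p:0<p_i<a_i^{-1},\ \sum_ip_i=1\}$ contains exactly one point
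$p$ for which $p_i(1-a_ip_i)$ does not depend on $i$. The map
$\Phi_{a,b,\pi}$ is positive if and only if
$$b_1b_2\cdots b_n\geq\kappa(a):=\prod_i(p_i^{-1}-a_i).\eqno(2.5)$$}

(c) {\it If equality holds in Eq.(2.5), then $\Phi_{a,b,\pi}$ is
regular, with $p$ as in (b). The family ${\mathcal A}$ consists of the
complements $A_j$ of the points $j$ with $a_j^{-1}=\delta$.}

{\bf Proof.} It suffices to test positivity on vectors $u$ without
zero entries. For these,
$$f=\sum_i(a_i+r_i)|z_i|^2-\Big|\sum_iz_i\Big|^2,\qquad
r_i=b_i|u_{i+1}/u_i|^2.$$
Here $z$ is arbitrary, and $r$ is any positive vector with
$\prod r_i=\prod b_i$. By the Cauchy-Schwarz inequality, the map is
positive if and only if
$$\sigma(r):=\sum_i\frac1{a_i+r_i}\leq1$$
for all such $r$. This holds if $\delta\leq0$. Letting $r_j\to\infty$
and all other $r_i\to0$ shows that it requires
$\delta\leq a_j^{-1}$. This proves (a).

(b) We maximize $P(p)=\prod_i(p_i^{-1}-a_i)$ over $\Delta$. In the
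coordinates $q_i=a_i^{-1}-p_i$, the set $\Delta$ is the open simplex
$q_i>0$, $\sum_iq_i=\delta$, and
$$p_i\geq\delta-q_i=\sum_{j\neq i}q_j.\eqno(2.6)$$
If, say, $q_1\geq\cdots\geq q_n$, then $p_1\geq q_2$ and $p_i\geq q_1$
for $i\geq2$. As $n\geq3$,
$$\frac{P(p)}{\prod_ia_i}=\prod_i\frac{q_i}{p_i}
\leq\frac{q_n}{q_1}\leq\frac{nq_n}{\delta}.$$
So $P$ tends to zero at the boundary and attains its maximum in
$\Delta$.

The critical points of $\log P$ on $\Delta$ are the points where
$F=p_i(1-a_ip_i)$ does not depend on $i$. At such a point
$F=a_ip_iq_i<q_i$ for all $i$, so Eq.(2.6) gives $p_i>(n-1)F$. Hence
$$1-a_ip_i<\frac1{n-1}\leq\frac12.\eqno(2.7)$$
The second derivative of $\log(p_i^{-1}-a_i)$ is
$p_i^{-2}-a_i^2(1-a_ip_i)^{-2}$, which is negative when
$a_ip_i>\frac12$. Thus all critical points lie in a convex set on
which $\log P$ is strictly concave. There is therefore only one, and
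$\max P=\kappa(a)$.

Put $r_i^*=p_i^{-1}-a_i$, so that $\sigma(r^*)=1$. If
$\prod b_i<\kappa(a)$, a multiple $r=\lambda r^*$ with $\lambda<1$ has
$\prod r_i=\prod b_i$ and $\sigma(r)>1$. Conversely, suppose
$\prod r_i=\prod b_i$ and $\sigma(r)>1$. Enlarging $r$ until
$\sigma=1$ produces a point of $\Delta$ with $P>\prod b_i$. This
proves (b).

(c) Use $z$ and $\log r$ as coordinates on ${\mathcal M}$, the latter
subject to the linear constraint $\sum_i\log r_i=\log\kappa(a)$. Then
$$f=\sum_i(a_i+r_i)\Big|z_i-\frac1{\sigma(r)(a_i+r_i)}\Big|^2
+\frac1{\sigma(r)}-1.$$
By (b), the only zero is $r=r^*$, $z=p$. The Hessian of $\sigma$ with
respect to $\log r$ is diagonal, with entries
$r_i(r_i-a_i)/(a_i+r_i)^3$. These are negative at $r^*$, because
Eq.(2.7) gives $r_i^*<a_i$. So (R1) holds.

A zero in ${\mathcal K}\setminus\{0\}$ has $\sum_iz_i\neq0$. If it
cannot be scaled into ${\mathcal M}$, then $z_j=0$ for some $j$. Since
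$\sum_{i\neq j}a_i^{-1}\leq1$, Eq.(2.2) and the Cauchy-Schwarz
inequality force $e=0$, $a_j^{-1}=\delta$ and
$z\in{\mathbb C}p^{A_j}$. These zeros do lie in ${\mathcal K}$, by the
geometric test vectors used above. Finally, $A_j$ contains no cycle,
and $j$ lies on the cycle of length $n$. So (R2) holds. \hfill$\Box$

The positivity of $\tau_{n,k}$, and a Hessian computation in other
coordinates, are due to Yamagami \cite{Y}. We need all zeros in the
closure ${\mathcal K}$. The proof below discards the vanishing
variables, as Yamagami's does, and then finds the zeros by a product
inequality.

{\bf Lemma 2.6.} {\it Let $m=n-k\geq2$. Then $\tau_{n,k}$ is regular,
with $p_i=\frac1n$ and $e^*_{ij}=\frac1{n^2}$. The family
${\mathcal A}$ consists of all intervals of $m$ cyclically consecutive
indices.}

{\bf Proof.} Here $d_{ii}=m$, and $i\to j$ means
$j-i\in\{1,\ldots,k\}$. By compactness, the ratio
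$$\Big|\sum_iz_i\Big|^2\Big/\Big(\sum_{i\to j}e_{ij}+m\|z\|^2\Big)$$
has a maximum $\rho$ on ${\mathcal K}\setminus\{0\}$. The choice
$u=v=(1,\ldots,1)$ shows that $\rho\geq1$. Let $(z,e)$ be any
maximizer and let $S$ be the support of $z$.

{\bf Case 1.} $S$ is contained in some $A\in{\mathcal A}$.

Then $|\sum_iz_i|^2\leq m\|z\|^2$. Hence $\rho=1$, $e=0$ and
$z\in{\mathbb C}p^A$.

{\bf Case 2.} $S$ is contained in no $A\in{\mathcal A}$.

Then any $k$ consecutive indices meet $S$. So there is an edge from
each point of $S$ to the next one, and Eq.(2.4) applies. Put
$y_i=|z_i|^2/x_i$ on $S$ and $x_i=y_i=0$ elsewhere. Passing to
$u_i=\sqrt{x_i}$, $v_i=\sqrt{y_i}$ replaces $z_i$ by $|z_i|$ and
increases no $e_{ij}$. This point is thus a maximizer too, and the
nonzero $z_i$ have a common argument. We may assume that $z_i\geq0$.

Write $Z=\sum_iz_i$, $X_i=\sum_{j=1}^kx_{i+j}$ and
$Y_i=\sum_{j=1}^ky_{i-j}$. The function
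$$\rho\Big(\sum_{i\to j}y_ix_j+m\sum_ix_iy_i\Big)
-\Big(\sum_i\sqrt{x_iy_i}\Big)^2$$
is minimal at $(x,y)$. Differentiating in $y_i$ and $x_i$ for
$i\in S$, we obtain
$$X_i=\frac{h_ix_i}{z_i},\qquad Y_i=\frac{h_iy_i}{z_i},\qquad
\mbox{where }h_i=\frac Z\rho-mz_i.\eqno(2.8)$$
Thus $h_i>0$ and $X_iY_i=h_i^2$. Summing the $h_i$ over $S$ shows that
$N=\#S$ exceeds $m$.

List $S$ in cyclic order as $i_1,\ldots,i_N$, with subscripts modulo
$N$. Put $l=N-m$ and $T_r=\{i_{r+1},\ldots,i_{r+l}\}$. For
$1\leq j\leq l$, the cyclic distance from $i_r$ to $i_{r+j}$ is at
most $j+n-N\leq k$, so $i_r\to i_{r+j}$. Therefore
$$X_{i_r}Y_{i_{r+l+1}}\geq\Big(\sum_{i\in T_r}x_i\Big)
\Big(\sum_{i\in T_r}y_i\Big)\geq\Big(\sum_{i\in T_r}z_i\Big)^2.
\eqno(2.9)$$
Since $S\setminus T_r$ has $m$ elements, we also have
$$\sum_{i\in T_r}z_i=Z-\frac Z\rho+\frac1m\sum_{i\in S\setminus T_r}h_i
\geq\prod_{i\in S\setminus T_r}h_i^{1/m}.\eqno(2.10)$$
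Combine Eqs.(2.9)-(2.10) and multiply over $r$. Each point of $S$ lies
in exactly $m$ of the sets $S\setminus T_r$, so both sides of the
resulting inequality equal $\prod_{i\in S}h_i^2$. Hence every step is
an equality.

Equality in Eq.(2.10) gives $\rho=1$. As $m\geq2$, it also shows that
$h_i$, and hence $z_i$, is constant on $S$. Equality in Eq.(2.9) shows
that $i_r\to i_{r+l+1}$ is not an edge. As $l+1<N$, the cyclic
distance from $i_r$ to $i_{r+l+1}$ is then at least $k+1$. These $N$
distances add up to $(l+1)n$, so
$$(N-m+1)n\geq N(n-m+1).$$
This means $(m-1)N\geq(m-1)n$, that is, $N=n$. Now Eq.(2.8) reads
$X_i=kx_i$, and looking at a largest $x_i$ shows that $x$ is constant.
So $(z,e)$ is $(p,e^*)$ up to scaling.

In both cases $\rho=1$, so $f\geq0$ and its zeros are the maximizers
just found. An interval $A=\{i+1,\ldots,i+m\}$ contains no cycle, so
$(p^A,0)\in{\mathcal K}$. For $j\notin A$, the cycle
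$i+1\to\cdots\to i+m\to j\to i+1$ has length $m+1\geq3$. It remains to
check the Hessian.

Rescale so that $\sum_jz_j=n$. Write $z_j=1+w_j+\sqrt{-1}\,w_j'$ and
$x_j=|z_j|\exp(L_j)$, where $w,w',L$ are real vectors with sum zero.
Then $e_{ij}=|z_i||z_j|\exp(L_j-L_i)$, and the quadratic part of $f$
is
$$n\|w'\|^2+m\|w\|^2+k\|L\|^2+\sum_{i\to j}(w_i-L_i)(w_j+L_j).$$
The discrete Fourier transform splits the $(w,L)$ part into Hermitian
$2\times2$ blocks, indexed by the $n$th roots of unity $\omega\neq1$.
With
$$\lambda=\sum_{j=1}^k\omega^j=-\sum_{j=0}^{m-1}\omega^{-j},$$
the block has diagonal entries $m+{\rm Re}\,\lambda$ and
$k-{\rm Re}\,\lambda$, and off-diagonal entries of modulus
$|{\rm Im}\,\lambda|$. Its trace is $n$ and its determinant is
$\frac{n^2}4-|\lambda-\frac{k-m}2|^2$. If $m\leq k$, we use
$|\lambda|<m$. If $k<m$, we use $|\lambda|\leq k$ and $\lambda\neq k$.
In either case $|\lambda-\frac{k-m}2|<\frac n2$, so the block is
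positive definite. \hfill$\Box$

The last lemma excludes non-covariant perturbations when the graph is
a single cycle. The idea of examining which monomials can occur goes
back to Choi and Lam \cite{CL}; see also \cite{HY}.

{\bf Lemma 2.7.} {\it Let $\Phi_D$ be regular, with the edges
$i\to i+1$ only. If the form $g$ of a Hermiticity-preserving map
$\Theta$ satisfies $|g|\leq f$, then $\Theta=\Theta_{\Gamma,Q}$ for
some $\Gamma$ and $Q$.}

{\bf Proof.} The form $g$ is a linear combination of monomials
$\bar v_iv_ju_l\bar u_r$. Write $i\sim l$ if $l\in\{i,i+1\}$. We claim
that every monomial occurring in $g$ satisfies
$$(i\sim l\mbox{ and }j\sim r)\quad\mbox{or}\quad
(i\sim r\mbox{ and }j\sim l).\eqno(2.11)$$
To see this, set all coordinates other than $v_i,v_j,u_l,u_r$ equal to
zero. Taking a Fourier coefficient in the phases of the remaining
coordinates isolates the monomial. Hence $|v_iv_ju_lu_r|$ is bounded
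on this subspace by a constant multiple of
$\sum d_{\alpha\beta}|v_\alpha|^2|u_\beta|^2$. If Eq.(2.11) fails, one
of $v_i,v_j,u_l,u_r$ is absent from this bound. Letting it tend to
infinity gives a contradiction.

Under $(u,v)\mapsto(Uu,Uv)$ with
$U={\rm diag}(\lambda_1,\ldots,\lambda_n)$, the monomial is multiplied
by the character $\bar\lambda_i\lambda_j\lambda_l\bar\lambda_r$.
Decompose $g=\sum_\chi g_\chi$ by characters. Averaging gives
$|g_\chi|\leq f$, so all first derivatives of $g_\chi$ vanish at
$(u^*,v^*)$. Since $u^*$ and $v^*$ have no zero entry, we obtain:

$(*)$ None of the $4n$ variables $u_i,\bar u_i,v_i,\bar v_i$ appears
in exactly one monomial of $g_\chi$.

We show that $g_\chi=0$ for $\chi\neq1$.

{\bf Case 1.}
$\chi=\lambda_\alpha\lambda_{\alpha'}\bar\lambda_\beta
\bar\lambda_{\beta'}$ with
$\{\alpha,\alpha'\}\cap\{\beta,\beta'\}=\emptyset$.

Each monomial is the product of $v_\alpha u_{\alpha'}$ or
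$v_{\alpha'}u_\alpha$ with $\bar v_\beta\bar u_{\beta'}$ or
$\bar v_{\beta'}\bar u_\beta$. If $g_\chi\neq0$, then $(*)$ forces
$\alpha\neq\alpha'$ and $\beta\neq\beta'$, and all four products must
occur. By Eq.(2.11), $\alpha+1$ lies in both $\{\alpha',\beta'\}$ and
$\{\alpha',\beta\}$, so $\alpha'=\alpha+1$. Likewise
$\alpha=\alpha'+1$, which is impossible for $n\geq3$.

{\bf Case 2.} $\chi=\lambda_\alpha\bar\lambda_\beta$ with
$\alpha\neq\beta$.

Since $g_{\bar\chi}=\overline{g_\chi}$ and $n\geq3$, we may assume
that $\beta\neq\alpha+1$. The possible monomials are
$$\bar v_\beta u_\alpha z_j,\qquad
\bar v_\beta v_\alpha|u_j|^2,\qquad
|v_j|^2u_\alpha\bar u_\beta,\qquad
v_\alpha\bar u_\beta\bar z_j.$$
Eq.(2.11) allows the second only for $j=\alpha$ and the third only for
$j=\beta$, and then both are of the first kind. It allows the fourth
only for $j=\alpha+1$. Hence
$$g_\chi=\bar v_\beta u_\alpha\sum_jc_j\bar u_jv_j
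+c'v_\alpha\bar u_\beta u_{\alpha+1}\bar v_{\alpha+1}.$$
Applying $(*)$ to $\bar v_{\alpha+1}$ gives $c'=0$. Applying it next
to $v_j$ gives $c_j=0$.

Thus $g$ contains only the invariant monomials $|v_i|^2|u_j|^2$ and
$\bar z_iz_j$, as required. \hfill$\Box$

We can now prove the two theorems.

{\bf Proof of Theorem 2.1.} Write $\Phi=\Phi_{a,b,\pi}$. The
implication (2)$\Rightarrow$(1) follows from Theorem 1.1.

(1)$\Rightarrow$(3). By Lemma 2.3, $\pi$ is cyclic and all $b_i$ are
positive. Relabel so that $\pi(i)=i+1$. Positivity gives $a_i\geq1$.
Decreasing $b_1$ subtracts a completely positive map, so it must
destroy positivity. By Lemma 2.5, therefore,
$0<\delta\leq\min_ia_i^{-1}$, $\prod b_i=\kappa(a)$, and $\Phi$ is
regular.

By Lemma 2.4(b), ${\mathcal A}$ has at least $n-1$ members. So, after
a cyclic relabeling, $a_1=\cdots=a_{n-1}=s$, where $s=1/\delta$. The
definition of $\delta$ gives $a_n=s/(s-n+2)$, and
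$\delta\leq a_n^{-1}$ gives $s\geq n-1$. Let $\theta$ correspond to
$s$ by Eq.(2.1).

It remains to compute $\kappa(a)$. Put
$$\eta=1-(n-1)\theta,\qquad\theta'=(1-n\theta+\theta^2)/\eta.$$
Then $\eta=(1-n\theta+\theta^2)+\theta(1-\theta)>0$, so $0<\theta'<1$
and $\eta(1-\theta')=\theta(1-\theta)$. Eq.(2.1) is equivalent to
$s-n+2=\eta/\theta'$, so $a_n=s\theta'/\eta$. Define
$p_i=(1-\theta)/s$ for $i<n$ and $p_n=(1-\theta')/a_n$. Then
$$\sum_i(a_i^{-1}-p_i)=\frac{(n-1)\theta+\eta}s=\delta,\qquad
p_i(1-a_ip_i)=\frac{\theta(1-\theta)}s\quad\mbox{for all }i.$$
Hence $p$ is the point of Lemma 2.5(b), and
$$\kappa(a)=\Big(\frac{s\theta}{1-\theta}\Big)^{n-1}
\frac{s\theta'^2}{\theta(1-\theta)}=\kappa.$$

(3)$\Rightarrow$(2). Label the indices as above. Then
$\delta=1/s\leq a_n^{-1}$ and, by the last computation,
$\prod b_i=\kappa(a)$. So $\Phi$ is regular and
$A_1,\ldots,A_{n-1}\in{\mathcal A}$.

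We first show that $p,p^{A_1},\ldots,p^{A_{n-1}}$ span
${\mathbb C}^n$. Suppose that the functional $z\mapsto\sum_ic_iz_i$
annihilates them. With $q_i=a_i^{-1}-p_i>0$, this means
$$\delta c_j=\sum_ic_ia_i^{-1}=\sum_ic_iq_i\qquad(j<n).$$
Thus $c_1=\cdots=c_{n-1}$. Since $\sum_iq_i=\delta$ and $q_n>0$, also
$c_n=c_1$. Then $\sum_ic_ip_i=0$ gives $c=0$. By Lemma 2.4(b),
$W_\Phi$ is optimal; in particular, $\Phi$ is NCP.

Now let $\Theta$ and $\Phi-\Theta$ be positive. By Lemmas 2.7 and 2.4,
$\Theta=\Theta_{\Gamma,Q}$, where $(\Gamma,Q)$ satisfies the linear
conditions (i)--(iii). So does $\Phi$ itself. By (ii),
$\gamma_{i,i+1}e^*_{i,i+1}$ does not depend on $i$. After subtracting
a multiple of $\Phi$ from $\Theta$, we may therefore assume that
$\Gamma=0$. Then (ii) gives $Qp=0$. By (iii),
$Qp^{A_j}=\mu_j|j\rangle$ for $j<n$ and some scalars $\mu_j$, and
$$\mu_jp_j=\langle p|Q|p^{A_j}\rangle=0.$$
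So $Q$ vanishes on a spanning set, and $Q=0$. Hence the original
$\Theta$ is a multiple of $\Phi$. \hfill$\Box$

{\bf Proof of Theorem 2.2.} Put $m=n-k$. Each of the properties in (2)
and (3) implies optimality.

{\bf Case 1.} $t=0$, or $\pi$ is not cyclic.

The graph is not strongly connected, so $W_\Phi$ is not an optimal EW
by Lemma 2.3.

In the remaining cases we may assume that $\pi(i)=i+1$.

{\bf Case 2.} $t>0$ and $t\neq1$.

Let $z$ be the indicator vector of an interval of length $m$. Then
$(z,0)\in{\mathcal K}$ and $f(z,0)=mk(1-t)$, so $\Phi$ is not positive
for $t>1$. For $t<1$ we have $\Phi=t\tau_{n,k}+(1-t)\Phi_{nI}$. The
map $\Phi_{nI}$ has the form $\sum_{i<j}|z_i-z_j|^2$ and is completely
positive, so $W_\Phi$ is not optimal.

{\bf Case 3.} $t=1$ and $k=n-1$.

Here $\Phi$ is the reduction map, which is known to be optimal (see
\cite{BSC1}). Its form is $\sum_{i<j}|u_iv_j-u_jv_i|^2$, so it is
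completely copositive and not extremal. This agrees with (1)--(4).

{\bf Case 4.} $t=1$ and $k\leq n-2$.

Now $\Phi=\tau_{n,k}$ is regular by Lemma 2.6. A vector $c$ has sum
zero over every interval of length $m$ if and only if $c_{i+m}=c_i$
for all $i$ and $\sum_ic_i=0$. Since $m\equiv-k$, Lemma 2.4(b) gives
(4). A nonzero $c$ of this kind exists exactly when $\gcd(n,k)>1$,
which gives (1).

For (2), we show that a nonzero map $X\mapsto RX^TR^\dag$ can be
subtracted from $\tau_{n,k}$ if and only if $2k\geq n$. The form of
this map is $|\sum r_{ij}\bar v_i\bar u_j|^2$.

Suppose that $2k<n$ and this form is at most $f$. Taking
$u=|j\rangle$, $v=|i\rangle$ shows that $r_{ij}=0$ for $i\neq j$
unless $i\to j$. Taking $u=v$ with unimodular entries gives
$R+R^T=0$. Since $i\to j$ and $j\to i$ never hold together, $R=0$.

Suppose that $2k\geq n$. Fix $i$ and let $j=i+k$. The cyclic distances
between $i$ and $j$ are $k$ and $m\leq k$. So $i\to j$, $j\to i$, and
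no $A\in{\mathcal A}$ contains both indices. For $R=E_{ij}-E_{ji}$,
the map $X\mapsto RX^TR^\dag$ is $\Theta_{\Gamma,Q}$ with
$\Gamma=-Q=E_{ij}+E_{ji}$. It satisfies (i)--(iii), so a positive
multiple of it can be subtracted. This proves (2).

Finally, $\tau_{n,1}$ is extremal by Theorem 2.1 with
$\theta=\frac1n$. If $k\geq2$, then $\Gamma=P_\pi-P_\pi^2$ and $Q=0$
satisfy (i)--(iii). For small $\varepsilon>0$, the two maps
$$X\mapsto\tau_{n,k}(X)\pm\varepsilon
\sum_i(x_{i+1,i+1}-x_{i+2,i+2})E_{ii}$$
are therefore positive. Their average is $\tau_{n,k}$, and they are
not multiples of it. This proves (3). \hfill$\Box$

{\bf Remark 2.8.} Maps $\Phi,\Phi'$ of Theorem 2.1 with different
$\theta$ are not related by $\Phi'(X)=V\Phi(BXB^\dag)V^\dag$ with $V,B$
invertible. Indeed, take $\pi(i)=i+1$, and let $x_i=|u_i|^2$. If $u$
has proper support $S$, then $\sum_{i\in S}x_i/(Dx)_i<1$, so
$\Phi(|u\rangle\langle u|)$ has rank $\#(S\cup(S-1))$. If $u$ has full
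support, the rank is $n-1$ on the lines through the vectors $Uu^*$ and
is $n$ otherwise. So the coordinate axes are the isolated points of
the rank-two locus in projective space, and $B$ must permute them.
Comparing the images of the $E_{ij}$ with $i\neq j$ shows that $VB$ is
a diagonal unitary. Comparing the images of the $E_{ii}$ then shows
that $\Phi$ and $\Phi'$ have the same $a_i$ up to order.

For fixed $\theta$, on the other hand, a positive diagonal $B$ and
$V=B^{-1}$ change the $b_i$ arbitrarily subject to their product. All
these maps are indecomposable: they are extremal and NCP, and the
argument above for $2k<n$, applied at $(Uu^*,Uv^*)$, shows that they
are not completely copositive.

{\bf Remark 2.9.} For the shifts $\pi(i)=i+j$, the witness
$W_{\Phi_{1,\pi}}$ is stated in \cite[Theorem 3.2]{QH} and \cite{HY}
to be optimal whenever $j\neq\frac n2$. By Lemma 2.3 this requires
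$\gcd(n,j)=1$, in agreement with the conjecture made in \cite{QH3}.

Theorem 2.2(4) does not say how much can be subtracted. For
$\gcd(n,k)=2$, the largest amount is conjectured in \cite{BSC1,BSC2}
to be $n-k$, in the normalization used below. We confirm this for
$k=n-2$; the case $n=4$ is known (see \cite{BSC1}).

{\bf Proposition 2.10.} {\it Let $C={\rm diag}(c_1,\ldots,c_n)$ be as
in Theorem 2.2(4), with $c$ a real unit vector, and let
$\Psi_\lambda(X)=\tau_{n,k}(X)-\lambda CXC^\dag$. If $\Psi_\lambda$ is
positive, then $\lambda\leq n-k$. If $n$ is even, $k=n-2$ and
$c_i=(-1)^i/\sqrt n$, then $\Psi_2$ is positive and $W_{\Psi_2}$ is an
optimal EW.}

{\bf Proof.} At $u_i=v_i=\sqrt{1+\varepsilon c_i}$, with $\varepsilon$
small, the form of $\Psi_\lambda$ equals $(n-k-\lambda)\varepsilon^2$.
This gives the first assertion.

Let $k=n-2$ be even, and let $x_i=|u_i|^2>0$ with $\sum_ix_i=1$. Put
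$$X_i=1-x_{i-1}-x_i,\qquad q_i=\frac{X_i}{2x_i+X_i}.$$
For $r=0,1$, let $Q_r$ and $Z_r$ be the sums of $q_i$ and of $z_i$
over $i\equiv r\pmod2$. The sum of $X_i$ over either class is
$\frac k2$, and
$$\sum_iX_i(2x_i+X_i)=\sum_i\big((1-x_{i-1})^2-x_i^2\big)=k.$$
The Cauchy-Schwarz inequality gives
$(\frac k2)^2\leq Q_r\sum_{i\equiv r}X_i(2x_i+X_i)$, and hence
$$\frac1{Q_0}+\frac1{Q_1}\leq\frac4k.\eqno(2.12)$$
Since $f=\sum_i2|z_i|^2/(1-q_i)-|Z_0+Z_1|^2$, the same inequality
applied in each class yields
$$f-\frac2n|Z_0-Z_1|^2\geq
\sum_{r=0}^1\frac{8Q_r}{n(n-2Q_r)}|Z_r|^2-\frac kn|Z_0+Z_1|^2.$$
The right side is nonnegative if
$\sum_r\frac{n(n-2Q_r)}{8Q_r}\leq\frac nk$, and this is Eq.(2.12). So
$\Psi_2$ is positive. If $X\mapsto C'XC'^\dag$ can be subtracted from
$\Psi_2$, then $C'$ is a multiple of $C$ by Theorem 2.2(4), and the
first assertion gives $C'=0$. \hfill$\Box$

The bound $\lambda\leq n-k$ also rules out the larger value that
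\cite[Conjecture 2]{BSC2} predicts for $\gcd(n,k)=3$ when $c$ is real
up to a phase (the case $|\alpha|=|\beta|$ there).

\section{Conclusions}

The rule ``$t=1$ and $\pi$ cyclic'' of \cite{QH3} describes one
endpoint of a larger picture. With free weights, the optimal witnesses
built from a permutation form a curve in every dimension $n\geq3$, and
all of them are extremal and indecomposable. In particular,
$\tau_{n,1}$ is extremal for all $n\geq3$, as expected in \cite{HY}.

With several powers of the permutation, optimality and extremality
separate. Every $\tau_{n,k}$ with $2\leq k\leq n-2$ and $\gcd(n,k)=1$
is optimal but not extremal, and is thus a counterexample to the
extremality conjecture of \cite{BSC1}. The smallest ones are
$\tau_{5,2}$ and $\tau_{5,3}$.

For $\gcd(n,k)>1$ we have found all matrices $C$ that can be
subtracted from $\tau_{n,k}$, but in general not the largest amounts.
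Let $\Pi$ be the orthogonal projection of ${\mathbb C}^n$ onto
$\{c:c_{i+k}=c_i,\ \sum_ic_i=0\}$.

{\bf Conjecture.} {\it The map
$X\mapsto\tau_{n,k}(X)-(n-k)\,\Pi\circ X$ is positive.}

For $\gcd(n,k)=2$ this is the conjecture of \cite{BSC1,BSC2}.
Proposition 2.10 proves it for $k=n-2$. We have no proof of the general
case.

\end{document}
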